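\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{\sc Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{\it Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\achi}{\widetilde{\chi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
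\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}

\title[Trisecant lines and stabilizer rank]{Trisecant lines and the stabilizer rank of magic states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81P68; 14N07, 14C20, 15A69}
\keywords{stabilizer rank, magic state, tensor power, trisecant line, fat points}

\begin{document}

\begin{abstract}
The stabilizer rank of a quantum state is the least number of stabilizer states needed to write it as a linear combination. We prove that $n$ copies of any one-qubit state, in particular of the magic state $T$, have stabilizer rank $O(2^{0.385n})$. The best previous exponent was $0.39$. We also prove that $n$ copies of any two-qubit state have stabilizer rank $O(1.712^n)$, and that $n$ copies of any qutrit state have stabilizer rank $O(1.705^n)$. The bounds for qubits come from interpolation at the harmonic points of trisecant lines, whose asymptotic rank we show to be at most the golden ratio.
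\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\calH_q = (\bbC^2)^{\otimes q}$ for the state space of $q$ qubits, with $\calH_0 = \bbC$. A \emph{Clifford unitary} is a unitary operator on $\calH_q$ normalizing the Pauli group; permutations of the qubits are examples. A \emph{stabilizer vector} is a nonzero multiple of the image of $\ket{0\cdots 0}$ under a Clifford unitary. Stabilizer vectors define a finite set $X_q \subseteq \bbP\calH_q$, and a tensor product of stabilizer vectors is a stabilizer vector. States are not normalized, and we use the same letter for a nonzero vector and for its projective class.

By the Gottesman--Knill theorem, stabilizer vectors can be manipulated efficiently on a classical computer. A circuit made of Clifford gates and $n$ gates of type $T$ can be rewritten as a stabilizer computation on the input $T^{\otimes n}$, where $T = \ket 0 + e^{i\pi/4}\ket 1$. Hence an expression of $T^{\otimes n}$ as a sum of few stabilizer vectors gives an exact simulation of all such circuits \cite{BSS16,BBCCGH19}.

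The \textbf{stabilizer rank} of $v \in \calH_q$ and its \textbf{asymptotic stabilizer rank} are
\[
\chi(v) := \min\{ r ~|~ v \in \langle z_1,\dots,z_r\rangle \text{ for some } z_1,\dots,z_r \in X_q\},
\qquad
\achi(v) := \lim_{n\to\infty} \chi(v^{\otimes n})^{1/n}.
\]
The limit exists because $\chi(v\otimes w) \leq \chi(v)\chi(w)$. The number $\log_2 \achi(v)$ is the \emph{exponent} of $v$. The inequality $\chi(v\otimes w) \leq \chi(v)\chi(w)$ is often strict, and the basic question of the subject is how much can be gained in high powers.

\begin{problem}
How small is the exponent of $T$? How small is the exponent of an arbitrary state on one or two qubits?
\end{problem}

For $T$, Bravyi, Smith and Smolin \cite{BSS16} obtained the exponent $\frac16\log_2 7 \approx 0.468$, and Qassim, Pashayan and Gosset \cite{QPG21} lowered it to $\frac14\log_2 3 \approx 0.3962$. For an arbitrary one-qubit state, the exponent $1/2$ follows from \cite{QPG21,LS22}. Bevins \cite{Bev26} obtained $3/8$ for the face state, whose square lies on a line through three points of $X_2$. Recently, Tang, Zhu, Bai and Wang \cite{TZBW26} improved his bound and used it, together with Hermite interpolation, to prove that every one-qubit state has exponent less than $0.39$. This was the best known bound also for $T$. In the opposite direction, Liu and Zhou \cite{LZ26} deduce the lower bound $0.0656$ from recent results on the asymptotic spectrum of tensors. For an arbitrary two-qubit state $v$, the best bound we know of in the literature is $\achi(v) \leq 56^{1/5} \approx 2.24$, which follows from \cite{BBCCGH19}.

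We improve the upper bounds for all three questions. The exact exponents remain unknown.

\medskip

{\bf Contributions and structure of the paper.}

\begin{itemize}
\item In Section \ref{sec:harmonic}, we show that if $a$, $b$ and $a+b$ are stabilizer vectors, then $\achi(a-b) \leq \frac{1+\sqrt5}{2}$; see Proposition \ref{prop:golden}.

\item In Section \ref{sec:criterion}, we give a condition on a linear space $V \subseteq \calH_q$ which bounds $\achi$ on the whole of $V$. It is an inequality for the multiplicities of hypersurfaces of $\bbP V$ at points of small asymptotic rank; see Theorem \ref{thm:criterion}.

\item In Section \ref{sec:qubits}, we verify this condition for a plane in $\bbP\calH_2$ and obtain the main result:
\[
\chi(\psi^{\otimes n}) = O(2^{0.385n}) \qquad \text{for every } \psi \in \calH_1;
\]
see Theorem \ref{thm:qubit}. We then prove $\achi(v) < 1.712$ for every $v \in \calH_2$; see Theorem \ref{thm:twoqubits}. This is an exponent of less than $0.388$ per qubit, so the new bound for an arbitrary entangled pair is smaller than the previous bound for $T \otimes T$.

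\item In Section \ref{sec:qutrits}, we prove $\achi(v) < 1.705 < \sqrt 3$ for every state $v$ of one qutrit; see Theorem \ref{thm:qutrit}.
\end{itemize}

The proof of Theorem \ref{thm:criterion} uses a strategy due to Tang, Zhu, Bai and Wang \cite[Section 3]{TZBW26}: interpolate at points of small asymptotic rank, and recover the required derivatives from a Boolean cube by means of random linear multipliers whose lengths follow a heavy-tailed law. They interpolate on the projective line of one qubit. We interpolate in a space of entangled states, where harmonic points are available, and we replace their balancing of the interpolation nodes by a multiplicative functional in the sense of Strassen \cite{Str88}. The argument proves the existence of short decompositions without exhibiting them. It uses no computer search.

\section{Trisecant lines and harmonic points}\label{sec:harmonic}

\subsection{Multiplicative functionals}
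The asymptotic rank is only submultiplicative. We first show that it is the maximum of a family of multiplicative functions.

\begin{definition}\label{def:character}
A \textbf{character} is a function $\phi : \bigsqcup_{q \geq 0}\calH_q \to [0,\infty)$ such that
\begin{enumerate}[(a)]
\item $\phi(1) = 1$ and $\phi \leq \achi$;
\item $\phi(\lambda Cv) = \phi(v)$ for every Clifford unitary $C$ and every scalar $\lambda \neq 0$;
\item $\phi(v+w) \leq \phi(v) + \phi(w)$ whenever $v,w$ lie in the same space;
\item $\phi(v \otimes w) = \phi(v)\phi(w)$.
\end{enumerate}
\end{definition}

The next statement is a form of Strassen's duality \cite{Str88}. We include a proof, which follows the standard argument for seminormed rings \cite[Chapter 1]{Ber90}.

\begin{proposition}\label{prop:duality}
For every nonzero vector $v_0$ there is a character $\phi$ with $\phi(v_0) = \achi(v_0)$.
\end{proposition}

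\begin{proof}
Let $\calP$ be the set of non-negative functions satisfying (a), (b), (c) and
\begin{equation}\label{eq:weak}
\phi(w) \leq \phi(v\otimes w) \leq \phi(v)\phi(w) \quad \text{for } v \neq 0, \qquad \phi(v^{\otimes k}) = \phi(v)^k \quad \text{for } k \geq 1.
\end{equation}
Every $\phi \in \calP$ vanishes on zero vectors and is at least $1$ on the others.

We have $\achi \in \calP$. Indeed, contraction with a computational basis covector sends a stabilizer vector to a stabilizer vector or to zero, which gives the first inequality in \eqref{eq:weak}. Property (c) follows from
\[
\chi((v+w)^{\otimes n}) \leq \sum_{k=0}^n \binom nk \chi(v^{\otimes k})\chi(w^{\otimes (n-k)}).
\]
The other properties are immediate.

For $\phi \in \calP$ and $w \neq 0$, the sequence $\phi(v \otimes w^{\otimes n})/\phi(w)^n$ is non-increasing. Call its limit $\phi_w(v)$. Then
\[
\phi_w \leq \phi \qquad \text{and} \qquad \phi_w(v \otimes w) = \phi_w(v)\phi(w).
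\]
Moreover $\phi_w \in \calP$. For the last two conditions in \eqref{eq:weak}, regroup $v \otimes v' \otimes w^{\otimes 2n}$ as $(v\otimes w^{\otimes n})\otimes(v'\otimes w^{\otimes n})$, and $v^{\otimes k}\otimes w^{\otimes kn}$ as $(v \otimes w^{\otimes n})^{\otimes k}$. The other conditions pass directly to the limit.

Let $\calP_0$ be the set of $\phi \in \calP$ with $\phi(v \otimes v_0) = \phi(v)\achi(v_0)$ for all $v$. It contains $\achi_{v_0}$, and it is closed under the operations $\phi \mapsto \phi_w$ and under pointwise infima of chains. By Zorn's Lemma it has a minimal element $\phi$. Then $\phi_w = \phi$ for every $w \neq 0$, so $\phi$ satisfies (d). Taking $v = 1$ gives $\phi(v_0) = \achi(v_0)$.
\end{proof}

\subsection{Harmonic points}
Three distinct collinear points of $X_q$ can be represented by vectors $a$, $b$ and $a+b$. Their squares span $\Sym^2\langle a,b\rangle$, so every point of such a trisecant line has asymptotic rank at most $\sqrt 3$. Some points of the line have a smaller bound.

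\begin{definition}
A point of $\bbP\calH_q$ is \textbf{harmonic} if it is of the form $a-b$, where $a$, $b$ and $a+b$ are stabilizer vectors and $a,b$ are linearly independent.
\end{definition}

\begin{proposition}\label{prop:golden}
If $p$ is harmonic, then $\achi(p) \leq \frac{1+\sqrt5}{2}$.
\end{proposition}

\begin{proof}
Let $p = a-b$ and $y = \achi(p) \leq 2$, and choose a character with $\phi(p) = y$. Put
\[
b_0 = a, \qquad b_1 = -b, \qquad p_0 = b_0 + b_1 = p, \qquad p_1 = b_0 - b_1 = a+b.
\]
For $x \in \bbF_2^n$, write $b_x = b_{x_1}\otimes\cdots\otimes b_{x_n}$ and $p_x = p_{x_1}\otimes\cdots\otimes p_{x_n}$. For an $r \times n$ matrix $M$ over $\bbF_2$, Poisson summation gives
\[
2^r \sum_{x \in \ker M} b_x = \sum_{\xi \in \bbF_2^r} p_{M^{\mathsf T}\xi}.
\]
The term with $\xi = 0$ is $p^{\otimes n}$. Therefore
\[
y^n \leq |\ker M| + \sum_{\xi \neq 0} \phi(p_{M^{\mathsf T}\xi}).
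\]
Choose $M$ uniformly at random. For $\xi \neq 0$ the vector $M^{\mathsf T}\xi$ is uniform in $\bbF_2^n$. Since $\phi(p_1) \leq 1$, taking expectations gives
\[
y^n \leq 1 + 2^{n-r} + 2^r\Big(\frac{y+1}{2}\Big)^n.
\]
Let $r \geq 0$ be the integer with $2^r \leq (4/(y+1))^{n/2} < 2^{r+1}$. We obtain $y^n \leq 1 + 3(y+1)^{n/2}$ for all $n$. Hence $y^2 \leq y+1$.
\end{proof}

Sums over random linear codes were used for approximate stabilizer decompositions by Bravyi and Gosset \cite{BG16}; here the error terms are kept and are bounded in terms of $y$ itself. Fourier expansions are also used for exact decompositions of qutrit states in \cite[Section 4]{TZBW26}.

\begin{example}\label{ex:harmonic}
Use coordinates on $\calH_2$ with respect to $\ket{00},\ket{01},\ket{10},\ket{11}$. The set $X_2$ has $60$ points: the $4$ basis vectors, the $24$ points with two nonzero coordinates whose ratio is a power of $i$, and the $32$ points $(1,i^k,i^l,\pm i^{k+l})$.

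Taking $a = (1,1,1,1)$ and $b = (-1,-1,-1,1)$ shows that $(1,1,1,0)$ is harmonic. Taking $a = (1,0,1,0)$ and $b = (0,-1,-1,0)$ shows that $(1,1,2,0)$ is harmonic.

Up to a Clifford unitary and an ancilla, the first of these is the three-qubit $W$ state. It is also the star edge of Koch, Yeung and Wang \cite{KYW23}, whose five-term decomposition of three copies gives $\achi \leq 5^{1/3} \approx 1.71$. Proposition \ref{prop:golden} lowers this to $1.619$.
\end{example}

\section{A sufficient condition for small asymptotic rank}\label{sec:criterion}

In this section we pass from finitely many special points of a projective space to all of its points.

\begin{definition}
Let $V$ be a vector space, let $S,W \subseteq \bbP V$ be nonempty finite sets and let $s$ be a positive integer. The pair $(S,W)$ satisfies \textbf{condition $(\mathrm B_s)$} if, for all integers $n,e,\mu \geq 0$, the existence of a nonzero form of degree $n$ on $V$ with multiplicity at least $e$ at every point of $S$ and at least $\mu$ at every point of $W$ implies
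\[
12 e + s\mu \leq 4n.
\]
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $V \subseteq \calH_q$ be a subspace of dimension at most $4$. Let $S \subseteq X_q \cap \bbP V$ and $W \subseteq \bbP V$ satisfy $(\mathrm B_s)$ with $s \leq 16$, and suppose that $\achi \leq \tau$ on $W$. If
\[
K_0 \geq 1.705 \qquad\text{and}\qquad s\,(1-\tau/K_0) \geq 0.816,
\]
then $\achi(v) < K_0$ for every $v \in V$.
\end{theorem}

The proof is in Section \ref{subsec:jets}. It needs an arrangement of hyperplanes which avoids two opposite vertices of a cube and passes many times through the other vertices. We construct it first.

\subsection{An entropy inequality}

\begin{notation}
For $0<x<1$, let $H(x) = -x\ln x - (1-x)\ln(1-x)$ and $\nu = x(1-x)$. For $k \geq 1$, let
\[
h_k(x) = kx(1-x)^k + k(1-x)x^k.
\]
Fix $\kappa = 1/1.705 = 200/341$ and define
\[
g(x) = \max_{u>0}\big\{ 2H(x) + 2x\ln u - \ln(1+2\kappa u+u^2)\big\}.
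\]
\end{notation}

The power series of the logarithm gives
\begin{equation}\label{eq:entropy}
H(x) = \sum_{k\geq1} \frac{h_k(x)}{k^2}.
\end{equation}

\begin{lemma}\label{lemma:numerical}
For all $0<x<1$,
\[
3g(x) + 0.0226\, h_6(x) \;\geq\; \sum_{k=1}^5 \frac{h_k(x)}{k^2} + 0.0004\,\nu.
\]
\end{lemma}

\begin{proof}
For $j = 0,\dots,5$, the sums $x^j + (1-x)^j$ are equal to
\[
2,\quad 1,\quad 1-2\nu,\quad 1-3\nu,\quad 1-4\nu+2\nu^2,\quad 1-5\nu+5\nu^2.
\]
Hence $\sum_{k=1}^5 h_k/k^2 - 0.0226\,h_6 = \nu P(\nu)$, where
\[
P(\nu) = \Big(\frac{197}{60} - 0.1356\Big) - \Big(\frac{133}{60} - 0.678\Big)\nu - 0.278\,\nu^2 .
\]

\begin{quote}
{\bf Claim.} {\it We have $g(x) = \nu\,\Gamma(\nu)$ for a smooth convex function $\Gamma$.}

\begin{proof}[Proof of Claim]
For $\ell \geq 0$, let $g_\ell$ be defined as $g$, with $e^{-\ell}$ in place of $\kappa$. Then $g_0 = 0$. The function being maximized has negative second derivative in $\ln u$ and tends to $-\infty$ at both ends, so the maximizer $u$ is unique and depends smoothly on $(\ell,x)$. Put $Z = 1 + 2e^{-\ell}u+u^2$ and $r = e^{-\ell}u/Z$. Then $\partial_\ell g_\ell = 2r$, and the stationarity condition reads
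\[
x = r + u^2/Z, \qquad 1-x = r + 1/Z.
\]
It follows that $(x-r)(1-x-r) = e^{2\ell}r^2$, that is, $\nu - r = (e^{2\ell}-1)r^2$. Solving for $r$ and integrating,
\[
\frac{g(x)}{\nu} = \int_0^{\ln(1/\kappa)} \frac{4\,d\ell}{1+\sqrt{1+4(e^{2\ell}-1)\nu}} .
\]
The integrand is the reciprocal of a positive concave function of $\nu$, so it is convex.
\end{proof}
\end{quote}

We evaluate $\Gamma$ and $\Gamma'$ at one point. If $u$ is the maximizer for $g(x)$ and $z = u(1-x)/x$, then
\[
g(x) = 2x\ln z - \ln\big((1-x)^2(1+2\kappa u+u^2)\big), \qquad g'(x) = 2\ln z.
\]
The value $u = 1/4$ is the maximizer for $x_0 = 1141/7397$, where $z = 1564/1141$. Thus
\[
g(x_0) = 2x_0\ln\frac{1564}{1141} + \ln\frac{2522377}{2446096} \approx 0.1279924, \qquad g'(x_0) \approx 0.6306831, \qquad \nu_0 \approx 0.1304581.
\]
Since $\nu\,\Gamma'(\nu) = g'(x)/(1-2x) - \Gamma(\nu)$, we find, rounded to the digits shown,
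\[
3\Gamma(\nu_0) = 2.94330, \qquad P(\nu_0) = 2.94227, \qquad 3\Gamma'(\nu_0) = -1.5877, \qquad P'(\nu_0) = -1.6112.
\]
By the Claim, $\Gamma$ lies above its tangent line at $\nu_0$. Writing $d = |\nu - \nu_0|$, we conclude that
\[
3\Gamma(\nu) - P(\nu) \geq 0.001 - 0.024\,d + 0.278\,d^2 \geq 0.001 - \frac{0.024^2}{4\cdot 0.278} > 0.0004. \qedhere
\]
\end{proof}

\subsection{Hyperplanes through the vertices of a cube}
Write $\one = (1,\dots,1)$. The next construction is a centrally symmetric version of the one in \cite[Sections 3.5 and 3.6]{TZBW26}.

\begin{proposition}\label{prop:cube}
Let $s$ be a positive integer and let $0<c<1$ satisfy $sc \geq 0.816$. Fix $M>0$. For every large $n$, setting $m = 4n+2$, there are linear forms $\ell_1,\dots,\ell_{12n}$ and $\ell'_1,\dots,\ell'_{sn}$ on $\bbC^m$, all equal to $1$ at $\one$, such that
\[
\sum_{\eps \in \{\pm1\}^m,\ \eps \neq \pm\one} \kappa^{z(\eps)}(1-c)^{z'(\eps)} \leq n^{-M}.
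\]
Here $z(\eps)$ is the number of indices $j$ with $\ell_j(\eps) = 0$, and $z'(\eps)$ is the number of indices $j$ with $\ell'_j(\eps) = 0$.
\end{proposition}

\begin{proof}
We choose the two families at random and independently of each other. Fix $\eps \neq \pm\one$, let $j$ be the number of its entries equal to $-1$, and put $x = j/m$.

\smallskip
{\it The first family.} Take a uniformly random ordering of the list in which each of $1,\dots,m$ occurs six times. Split it into $3m = 12n+6$ consecutive pairs, and attach to a pair $(a,b)$ the form $(\eps_a+\eps_b)/2$. The signs of $\eps$ read along the list form a uniformly random sequence of length $6m$ with $6j$ negative entries. If $z^*(\eps)$ is the number of these $3m$ forms vanishing at $\eps$, then
\[
\bbE\, \kappa^{z^*(\eps)} = \binom{6m}{6j}^{-1} [u^{6j}]\,(1+2\kappa u+u^2)^{3m} \leq (6m+1)\,e^{-3m\,g(x)} .
\]
Here we used $\binom{6m}{6j} \geq e^{6mH(x)}/(6m+1)$, and we bounded the coefficient by $u^{-6j}(1+2\kappa u+u^2)^{3m}$ for the best $u>0$. Discard the last six forms. This multiplies the estimate by at most $\kappa^{-6}$.

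\smallskip
{\it The second family.} Let $C = 3M+9$. Define weights $a_k$, for $k \geq 6$, by
\[
a_6 = \frac1{36} + 0.0226, \qquad a_k = \frac1{k^2} \quad (6<k<k_0), \qquad a_k = \frac{1+C}{k^2} \quad (k \geq k_0).
\]
Since $\sum_{k\geq6}k^{-2} + 0.0226 = 0.20392\ldots$, we can fix $k_0$ so large that $a := \sum a_k \leq 0.204$.

Choose the $sn$ forms independently, as follows. Pick $k$ with probability $a_k/a$, pick independent uniform indices $b_0,\dots,b_k \in \{1,\dots,m\}$, and take the form
\[
\eps_{b_0} - \frac12\sum_{l=1}^k(\eps_{b_0} - \eps_{b_l}).
\]
It equals $1$ at $\one$. It vanishes at $\eps$ if and only if exactly one of $\eps_{b_1},\dots,\eps_{b_k}$ differs from $\eps_{b_0}$. Given $k$, this has probability $h_k(x)$. Put $A(x) = \sum_{k \geq 6} a_kh_k(x) \leq a$. Since $snc/a \geq 4n = m-2$, we have
\[
\bbE\,(1-c)^{z'(\eps)} = \big(1 - cA(x)/a\big)^{sn} \leq e^{-(m-2)A(x)} \leq 2e^{-mA(x)}.
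\]

\smallskip
{\it The sum over $\eps$.} Let $\Theta(x) = \sum_{k\geq k_0}h_k(x)/k^2$. By \eqref{eq:entropy} and Lemma \ref{lemma:numerical},
\[
3g(x) + A(x) \geq H(x) + 0.0004\,\nu + C\,\Theta(x).
\]
There are at most $e^{mH(x)}$ vectors $\eps$ with a given $j$, and all our estimates are invariant under $x \mapsto 1-x$. So the expectation of the sum in the statement is at most
\[
O(m)\sum_{1\leq j\leq m/2}\exp\big(-0.0004\,m\nu - Cm\,\Theta(x)\big).
\]
If $j>\sqrt m$, then $m\nu \geq \sqrt m/2$. If $j \leq \sqrt m$, then \eqref{eq:entropy} and $h_k \leq 2k\nu$ give
\[
m\,\Theta(x) \geq mH(x) - 2k_0m\nu \geq j\big(\tfrac12\ln m - 2k_0\big) \geq \tfrac13\ln m
\]
for large $m$. Hence the expectation is $O(m^{2-C/3}) = O(m^{-M-1})$, and some choice of the forms has the required property.
\end{proof}

\subsection{Osculating spaces}\label{subsec:jets}
For $p,u \in V$ and $0 \leq j \leq n$, let
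\[
J_{n,j}(p,u) = [t^j]\,(p+tu)^{\otimes n} \in \Sym^nV.
\]
We call it a \emph{jet of order $j$ at $p$}. A form $F$ of degree $n$ on $V$ is the same thing as a linear functional on $\Sym^nV$, through $F(v) = \langle F, v^{\otimes n}\rangle$. It annihilates all jets of order less than $e$ at $p$ if and only if $\mult_pF \geq e$.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\phi$ be a character and let $K = \sup_{v\in V}\phi(v) \leq 2^q$. By Proposition \ref{prop:duality}, it suffices to show that $K<K_0$. Suppose that $K \geq K_0$, and let $n$ be large.

Call a jet $J \in \Sym^n V$ \emph{heavy} if $\phi(J) \geq K^n/(n+1)^4$. The jets of order $n$ are the powers $u^{\otimes n}$, so there are heavy jets at every point. Let $e$ be the least order of a heavy jet at a point of $S$, and let $\mu$ be the least order of a heavy jet at a point of $W$.

\begin{quote}
{\bf Claim.} {\it We have $12e + s\mu \leq 4n$.}

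\begin{proof}[Proof of Claim]
Consider the jets of order less than $e$ at the points of $S$ and those of order less than $\mu$ at the points of $W$. None of them is heavy. Suppose that they span $\Sym^nV$. This space has dimension at most $(n+1)^3$, so subadditivity gives $\phi(v)^n \leq K^n/(n+1)$ for every $v \in V$. This contradicts the definition of $K$. Hence some nonzero form annihilates all these jets, and $(\mathrm B_s)$ applies to it.
\end{proof}
\end{quote}

Choose heavy jets $J_{n,e}(p,u)$ and $J_{n,\mu}(p',u')$ with $p \in S$ and $p' \in W$. Put $N = (12+s)n$ and
\[
\Omega = J_{n,e}(p,u)^{\otimes12}\otimes J_{n,\mu}(p',u')^{\otimes s} \in V^{\otimes N}.
\]
There are at most $28$ factors and $\phi$ is multiplicative, so
\begin{equation}\label{eq:lower}
\phi(\Omega) \geq (n+1)^{-112}K^N.
\end{equation}

For $\lambda \in \bbC^N$, let $\Omega(\lambda)$ be obtained from $\Omega$ by multiplying the direction $u$ or $u'$ in the $j$-th copy of $V$ by $\lambda_j$. For instance, its first factor is
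\[
[t^e]\,(p+t\lambda_1u)\otimes\cdots\otimes(p+t\lambda_nu).
\]
Then $\Omega(\one) = \Omega$. By the Claim, $\Omega(\lambda)$ is a polynomial of degree at most $4n$ in $\lambda$.

By Lagrange interpolation in $t$, the displayed factor is a linear combination of $n+1$ of the products $\bigotimes_j(p+t\lambda_ju)$, and similarly for the other factors. Every vector occurring in these products lies in $V$, so its value under $\phi$ is at most $K$. If $\lambda_j = 0$, the vector in position $j$ is $p$ or $p'$, and
\[
\phi(p) \leq 1 \leq \kappa K, \qquad \phi(p') \leq \tau \leq (1-c)K, \qquad \text{where } c = 1-\tau/K_0.
\]
Consequently, if $\lambda$ has $z$ zeros among its first $12n$ entries and $z'$ zeros among its last $sn$ entries, then
\begin{equation}\label{eq:upper}
\phi(\Omega(\lambda)) \leq (n+1)^{28}K^N\kappa^z(1-c)^{z'}.
\end{equation}

Apply Proposition \ref{prop:cube} with $M = 141$. Let $\Lambda : \bbC^m \to \bbC^N$ be the linear map with components $\ell_1,\dots,\ell_{12n},\ell'_1,\dots,\ell'_{sn}$. The polynomial $\Omega(\Lambda(\eps))$ has degree at most $4n<m-1$, so each of its monomials omits one of the variables $\eps_1,\dots,\eps_{m-1}$. Therefore
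\[
\sum_{\eps\in\{\pm1\}^m,\ \eps_m = 1}\eps_1\cdots\eps_{m-1}\,\Omega(\Lambda(\eps)) = 0.
\]
The term with $\eps = \one$ is $\Omega$, and $\eps = -\one$ does not occur. By subadditivity and \eqref{eq:upper},
\[
\phi(\Omega) \leq (n+1)^{28}\,n^{-141}K^N.
\]
For large $n$, this contradicts \eqref{eq:lower}.
\end{proof}

\section{The case of qubits}\label{sec:qubits}

\subsection{A plane with $64$ harmonic points}
Let $U = \langle\ket{00},\ket{01},\ket{10}\rangle \subseteq \calH_2$, with coordinates $x,y,z$. Let $G \subseteq GL(U)$ be the group of monomial matrices whose nonzero entries are powers of $i$. Every element of $G$ is the restriction of a Clifford unitary. Indeed, every permutation of $\bbF_2^2$ is affine, and $\mathrm{diag}(1,i^k,i^l,i^{k+l})$ is a product of phase gates.

Let $E$, $A$, $B$ be the $G$-orbits in $\bbP U$ of the points $(1:1:0)$, $(1:1:1)$, $(1:1:2)$. They have $12$, $16$ and $48$ elements, respectively. By Example \ref{ex:harmonic}, the points of $E$ lie in $X_2$ and the points of $A\cup B$ are harmonic.

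The invariant ring of $G$ is the polynomial ring generated by
\[
\sigma = x^4+y^4+z^4, \qquad \Delta = x^8+y^8+z^8-2(x^4y^4+y^4z^4+z^4x^4), \qquad \pi = x^4y^4z^4.
\]
Consider the invariant of degree $32$
\[
R = 7\Delta^4 - 1917\,\sigma\Delta^2\pi + 50688\,\sigma^2\pi^2 + 135000\,\Delta\pi^2.
\]

\begin{lemma}\label{lemma:curve}
The form $R$ has multiplicity exactly $8$ at the points of $E$ and exactly $2$ at the points of $A\cup B$. The group $G$ permutes the irreducible components of the curve $\{R=0\}$ transitively.
\end{lemma}

\begin{proof}
Set $x=y=1$ and $t = z^4$. Then $\sigma = t+2$, $\Delta = t(t-4)$ and $\pi = t$. Expanding, we find
\begin{equation}\label{eq:restriction}
R(1,1,z) = t^2(t-1)^2(t-16)^2(7t^2+126t+792).
\end{equation}
So the multiplicities of $R$ at $(1:1:0)$, $(1:1:1)$, $(1:1:2)$ are at most $8$, $2$, $2$.

At $(1:1:0)$, the form $\pi$ has multiplicity $4$, and $\Delta = (x^4-y^4)^2 - 2z^4(x^4+y^4)+z^8$ has multiplicity $2$. Hence each term of $R$ has multiplicity at least $8$. At the other two points, $R$ and $\partial_zR$ vanish by \eqref{eq:restriction}, and $\partial_xR = \partial_yR$ by symmetry. Euler's identity shows that all three partial derivatives vanish. Since $R$ is invariant, this proves the first statement.

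Regard $R$ as a quadratic polynomial in $\sigma$ over $\bbC[\Delta,\pi]$. Its coefficients have no common factor. Its discriminant is divisible by $\Delta$ but not by $\Delta^2$, so it is not a square. Thus $R$ generates a prime ideal of the invariant ring. The components of the curve correspond to the primes of $\bbC[x,y,z]$ lying over this ideal, and a finite group acts transitively on the primes over a given prime of its invariant ring.
\end{proof}

\begin{proposition}\label{prop:plane}
The pair $(E,A\cup B)$ satisfies $(\mathrm B_{16})$ in $\bbP U$.
\end{proposition}

\begin{proof}
For a nonzero form $F$ on $U$, put
\[
\delta(F) = 32\deg F - 8\sum_{p\in E}\mult_pF - 2\sum_{p\in A\cup B}\mult_pF.
\]
This function is $G$-invariant and additive on products. By Lemma \ref{lemma:curve},
\[
\delta(R) = 1024 - 768 - 256 = 0,
\]
and by transitivity $\delta$ vanishes on every irreducible factor of $R$. If $F$ is irreducible and does not divide $R$, then $\delta(F)\geq0$ by B\'ezout's Theorem. Hence $\delta(F) \geq 0$ for every $F$.

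If $F$ has degree $n$, multiplicity at least $e$ on $E$ and multiplicity at least $\mu$ on $A \cup B$, this gives $96e+128\mu\leq32n$. Dividing by $8$ proves the statement.
\end{proof}

\subsection{One qubit}

\begin{theorem}\label{thm:qubit}
For every $v\in U$ we have $\achi(v)<1.705$. Consequently, for every $\psi\in\calH_1$, and in particular for $\psi = T$,
\[
\chi(\psi^{\otimes n}) = O(1.705^{n/2}) = O(2^{0.385n}).
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:criterion} to $V = U$ with $S = E$, $W = A\cup B$, $s = 16$, $\tau = \frac{1+\sqrt5}2$ and $K_0 = 1.705$. The hypotheses on $S$ and $W$ are Propositions \ref{prop:plane} and \ref{prop:golden}. Since
\[
\tau < 1.618034 < 1.618045 = 0.949\cdot1.705,
\]
we have $s(1-\tau/K_0) > 16\cdot0.051 = 0.816$. This proves the first statement.

The vector $\psi\otimes\psi$ lies in the span of $\ket{00}+\ket{11}$, $\ket{01}+\ket{10}$ and $\ket{00}-\ket{11}$. A CNOT gate followed by a Hadamard gate on the control qubit maps this span onto $U$. Hence $\achi(\psi)^2 = \achi(\psi\otimes\psi)<1.705$. Finally, $\frac12\log_21.705 = 0.38488\ldots$
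\end{proof}

\subsection{Two qubits}
The Clifford images of $\bbP U$ are the $60$ planes $z^\perp \subseteq \bbP \calH_2$, for $z \in X_2$. Let $W_2$ be the union of the Clifford orbits of $(1,1,1,0)$ and $(1,1,2,0)$. It is a finite set of harmonic points containing $A\cup B$.

\begin{proposition}\label{prop:space}
The pair $(X_2,W_2)$ satisfies $(\mathrm B_{15})$ in $\bbP\calH_2$.
\end{proposition}

\begin{proof}
From the list in Example \ref{ex:harmonic} we read off the points of $X_2$ orthogonal to three given vectors:
\begin{itemize}
\item for $(0,0,0,1)$, the $15$ points of $X_2 \cap \bbP U$;
\item for $(1,1,1,0)$, the four points $(0,0,0,1)$, $(1,-1,0,0)$, $(1,0,-1,0)$, $(0,1,-1,0)$;
\item for $(1,1,2,0)$, the four points $(0,0,0,1)$, $(1,-1,0,0)$, $(1,1,-1,\pm1)$.
\end{itemize}
Let $\Pi$ be the product of the equations of the $60$ planes. By Clifford invariance, it has multiplicity $15$ at every point of $X_2$ and multiplicity $4$ at every point of $W_2$.

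Let $F \neq 0$ have degree $n$, multiplicity at least $e$ on $X_2$ and multiplicity at least $\mu$ on $W_2$. We argue by induction on $n$. If the restriction of $F$ to one of the planes is nonzero, Proposition \ref{prop:plane} gives $12e+16\mu\leq4n$. Otherwise $\Pi$ divides $F$. The induction hypothesis, applied to $F/\Pi$ with multiplicities $\max(e-15,0)$ and $\max(\mu-4,0)$, gives
\[
12(e-15)+15(\mu-4)\leq4(n-60).
\]
This is the inequality $12e+15\mu\leq4n$.
\end{proof}

\begin{theorem}\label{thm:twoqubits}
For every $v\in\calH_2$ we have $\achi(v) < 1.712$. In particular, $\chi(v^{\otimes n}) = O(2^{0.776n})$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:criterion} to $V = \calH_2$ with $S = X_2$, $W = W_2$, $s = 15$, $\tau = \frac{1+\sqrt5}2$ and $K_0 = 1.712$. Here $s(1-\tau/K_0) > 0.823$.
\end{proof}

The stabilizer vectors in these decompositions can be chosen independently of the state. Thus Theorem \ref{thm:qubit} also bounds the generic stabilizer rank of Lovitz and Steffan \cite{LS22}.

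\begin{corollary}
The space $\Sym^n\calH_1$ is contained in the span of $O(2^{0.385n})$ stabilizer vectors. The space $\Sym^n\calH_2$ is contained in the span of $O(1.712^n)$ stabilizer vectors.
\end{corollary}

\begin{proof}
Fix a state $v$ whose coordinates are algebraically independent over $\bbQ$, and take a shortest decomposition of $v^{\otimes n}$. The span of its terms is cut out by linear forms with coefficients in $\bbQ(i)$. Such a form vanishes at $v^{\otimes n}$ only if it vanishes at every $n$-th power, and the $n$-th powers span the symmetric subspace.
\end{proof}

\section{The case of qutrits}\label{sec:qutrits}

In this section $\calH_q = (\bbC^3)^{\otimes q}$, and Clifford unitaries and stabilizer vectors are those of qutrits. The proofs of Proposition \ref{prop:duality} and Theorem \ref{thm:criterion} apply unchanged, with the trivial bound $3^q$ in place of $2^q$. The role of the curve $R$ is played by the Hesse configuration and its dual.

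\begin{theorem}\label{thm:qutrit}
For every $v\in\bbC^3$ we have $\achi(v) < 1.705$. In particular, $\chi(v^{\otimes n}) = O(3^{0.486n})$.
\end{theorem}

\begin{proof}
Let $\omega = e^{2\pi i/3}$. The set $S = X_1$ consists of the three coordinate points and the nine points $(1:\omega^a:\omega^b)$. Let $W$ consist of the nine points obtained from $(0:1:-\omega^a)$ by cyclic permutations of the coordinates. They are the Pauli images of $\ket1-\ket2$. The identity
\[
(\ket1-\ket2)^{\otimes2} = \sum_{j\in\bbF_3}\ket{j,j} - \sum_{j\in\bbF_3}\ket{j,-j}
\]
gives the known bound $\achi\leq\sqrt2$ on $W$.

Consider the line arrangements defined by
\[
Q_9 = (x^3-y^3)(y^3-z^3)(z^3-x^3), \qquad Q_{12} = xyz\prod_{a,b \in \bbF_3}(x+\omega^ay+\omega^bz).
\]
Each line of $Q_9$ contains four points of $S$ and no point of $W$. Each line of $Q_{12}$ contains two points of $S$ and three points of $W$. The form $Q = Q_9^4Q_{12}^3$ has degree $72$, multiplicity $18$ on $S$ and multiplicity $12$ on $W$. The additive function
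\[
\delta(F) = 72\deg F - 18\sum_{p\in S}\mult_pF - 12\sum_{p\in W}\mult_pF
\]
vanishes on each of the $21$ lines. By B\'ezout's Theorem applied to $Q$, it is non-negative on every other irreducible form. So a nonzero form of degree $n$ with multiplicities at least $e$ on $S$ and at least $\mu$ on $W$ satisfies $216e+108\mu\leq72n$. This is condition $(\mathrm B_6)$. Since $6(1-\sqrt2/1.705)>1$, Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{remark}
Smaller bounds are known for particular qutrit states; see \cite{LR26}, and \cite{TZBW26} for the bound $1.6777$ for the qutrit $T$ state. We are not aware of an earlier bound below $\sqrt3$ valid for all of them. The constant in Theorem \ref{thm:qutrit} is not optimized, since Lemma \ref{lemma:numerical} was tuned to the plane of Section \ref{sec:qubits}.
\end{remark}

\end{document}
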